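\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\bq}{\mathfrak q}
\newcommand{\bp}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\el}{\mathfrak{el}}
\newcommand{\ufo}{\mathfrak{ufo}}
\newcommand{\toba}{\mathcal B}
\newcommand{\dpn}{\widetilde{\mathcal B}}
\newcommand{\fO}{\mathfrak O}
\newcommand{\wfO}{\underline{\mathfrak O}}
\newcommand{\wbeta}{\underline\beta}
\newcommand{\walpha}{\underline\alpha}
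\newcommand{\wgamma}{\underline\gamma}
\newcommand{\qt}{\widetilde q}
\newcommand{\qb}{\bar q}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[The Lie algebra of a Nichols algebra of diagonal type]{The Lie algebra of a Nichols algebra of diagonal type:\\ a proof through rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch, Angiono and Rossi Bertone showed that the Lie algebra $\n^{\bq}$ attached to a finite-dimensional Nichols algebra of diagonal type is $0$ or the positive part of a semisimple Lie algebra $\g^{\bq}$. Their proof rests on a case-by-case computation of coproducts in rank 2. We give a short uniform proof, in which that computation and the reduction to it are replaced by an elementary Lefschetz lemma in rank 1 and a dimension count. We also determine $\g^{\bq}$ for every $\bq$, correcting three entries of the original tables.
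\end{abstract}

\maketitle

\section{Introduction}

\subsection{The quantum Frobenius map}
We work over an algebraically closed field $\ku$ of characteristic 0. At a root of unity, Lusztig's quantum group of divided powers maps onto an enveloping algebra; see \cite[Chapter 35]{Lu} and \cite{Le}. The positive half of this map has an analogue for each matrix $\bq$ whose Nichols algebra $\toba_{\bq}$ is finite-dimensional. These matrices were classified in \cite{H2}, and we name them as in \cite{AA}.

Angiono \cite{An2} studied a covering $\dpn_{\bq}$ of $\toba_{\bq}$, the distinguished pre-Nichols algebra. It has a Hopf subalgebra $Z^+_{\bq}$ generated by powers of root vectors, one of degree $N_\beta\beta$ for each positive \emph{Cartan root} $\beta$. Under the condition \eqref{eq:condition} below, the graded dual of $Z^+_{\bq}$ is the enveloping algebra of a finite-dimensional Lie algebra $\n^{\bq}$ \cite{AAR2}. The transpose of $Z^+_{\bq}\hookrightarrow\dpn_{\bq}$ is then the quantum Frobenius map onto $U(\n^{\bq})$.

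\subsection{The Lie algebra $\n^{\bq}$}
We prove anew the main theorem of \cite{AAR3}.

\begin{theorem}\label{th:main}
Let $\bq$ have connected Dynkin diagram. Assume that $\dim\toba_{\bq}<\infty$ and that \eqref{eq:condition} holds. Then $\n^{\bq}$ is $0$ or is isomorphic to the positive part $\g^{\bq}_+$ of a semisimple Lie algebra $\g^{\bq}$, whose type is given in the last column of Tables \ref{tab:series} and \ref{tab:rest}.
\end{theorem}

Our tables agree with those of \cite{AAR3} except in three entries, which need correction there: $\ufo(3)$, $\ufo(4)$, and super type $B$ at roots of unity of order $\equiv 2 \pmod 4$. See Remark \ref{rem:corrections}.

The proof in \cite{AAR3} shows that $[\n^{\bq}_\mu,\n^{\bq}_\nu]\neq0$ whenever $\mu+\nu$ is a root. It moves $\mu,\nu$ into a subsystem of rank 2 by a theorem of Cuntz and Heckenberger, develops parabolic subalgebras of $\dpn_{\bq}$, and follows a PBW coefficient of a coproduct through Lusztig isomorphisms. It then invokes \cite{AAR2}, where the sixteen families of rank 2 are computed one at a time. The root system axioms are also reduced to \cite{AAR2}.

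To our knowledge, this is the only earlier proof covering all $\bq$. The papers \cite{AAY,AV} take the theorem as input. For basic classical Lie superalgebras, the Frobenius map and its target are obtained in \cite{FTWY} from integral forms, whose construction is verified family by family.

\subsection{The method}
It suffices to show that $\n^{\bq}$ is generated in the degrees of the simple roots. Dually, the degree $\lambda$ of a primitive element of $Z^+_{\bq}$ should be simple. Choose a vertex $i$ with $(\alpha_i,\lambda)>0$.
\begin{itemize}
\item If $i$ is not a Cartan vertex, the Lusztig isomorphism $T_i$ keeps the element primitive, and we conclude by induction.
\item If $i$ is a Cartan vertex, a divided power of the $i$-th skew derivation is surjective from degree $\lambda$ to degree $s_i\lambda$ on the algebra of coinvariants. It is then injective, because the Hilbert series is symmetric. So there is no primitive element, unless $\lambda$ is a multiple of $\alpha_i$.
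\end{itemize}
The argument uses no root vectors, no convex orders and no subsystems of rank 2. Its inputs on $\dpn_{\bq}$ are the four general facts in \S\ref{subsec:facts}, all of which are also used in \cite{AAR3}. Given these, the classification is needed only to name the type of $\g^{\bq}$.

Several ingredients are borrowed. The root system $\wfO^{\bq}$ and the criterion \eqref{eq:cartan-root} come from \cite{AAR3}, and the final step by Serre's presentation from \cite{AAR2,AAR3}. Lemma \ref{lem:lefschetz} is a root of unity version of Stanley's strong Lefschetz theorem \cite{St}; the reduction to two-dimensional factors followed by induction is known in the commutative setting \cite{HWW,PT}. Reflecting only at non-Cartan vertices imitates Serganova's principal roots \cite{Se}.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:main} proves that $\n^{\bq}\simeq\g^{\bq}_+$. Section \ref{sec:types} explains and verifies the tables.

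\begin{table}[ht]
\caption{The infinite series. Here $N=\ord q$, and $q_{\beta\beta}$ is shown in brackets.}\label{tab:series}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
type of $\bq$ & Cartan roots & $\g^{\bq}$\\ \hline\hline
Cartan $X_\theta$, with edges & short roots $[q]$, & $X_\theta$ if $c\nmid N$\\
of maximal multiplicity $c$ & long roots $[q^c]$ & the dual of $X_\theta$ if $c\mid N$\\ \hline
Standard $B_\theta$ & $\pm\epsilon_a\pm\epsilon_b$, $\pm\delta_a\pm\delta_b$ [of order 6] & $D_k\times D_{\theta-k}$\\ \hline
$A(k-1,\theta-k)$ & $\epsilon_a-\epsilon_b\ [q^{-1}]$, \ $\delta_a-\delta_b\ [q]$ & $A_{k-1}\times A_{\theta-k}$\\ \hline
$B(k,\theta-k)$ & $\pm\epsilon_a\pm\epsilon_b\ [q^{-2}]$, \ $\pm\epsilon_a\ [-q^{-1}]$, & $C_k\times B_{\theta-k}$, $N$ odd\\
 & $\pm\delta_a\pm\delta_b\ [q^2]$, \ $\pm\delta_a\ [q]$ & $B_k\times C_{\theta-k}$, $N\equiv2\pmod 4$\\
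 & & $C_k\times C_{\theta-k}$, $N\equiv0\pmod 4$\\ \hline
$D(k,\theta-k)$ & $\pm\epsilon_a\pm\epsilon_b\ [q^{-1}]$, & $D_k\times C_{\theta-k}$, $N$ odd\\
 & $\pm\delta_a\pm\delta_b\ [q]$, \ $\pm2\delta_a\ [q^2]$ & $D_k\times B_{\theta-k}$, $N$ even\\ \hline
\end{tabular}
\end{table}

\begin{table}[p]
\caption{The remaining types. Here $N=\ord q$, $\qb=q^{-1}$ and $\ord\zeta=3$; in $D(2,1;\alpha)$ we have $q,r,qr\neq1$. The middle columns and the mark $*$ are explained in \S\ref{subsec:rest}.}\label{tab:rest}
\footnotesize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.15}
$\begin{array}{l|c|l|l|l|l|l|l}
\text{type of }\bq & N & \text{vertices} & \text{edges} & \text{word} & \beta & \text{links} & \g^{\bq}\\ \hline\hline
\text{Stand. }G_2 & 8 & q^2,\qb & q & 12;1 & 21 & & A_1\times A_1\\ \hline
D(2,1;\alpha) & & q,-1,r & \qb,r^{-1} & 21;3 & 121 & & A_1\times A_1\times A_1\\
F(4) & >3 & q^2,q^2,q,-1 & \qb^2,\qb^2,\qb & 4321;4 & 1232 & & B_3\times A_1,\ N\text{ odd}\\
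 & & & & & & & C_3\times A_1,\ N\text{ even}\\
G(3) & >3 & -1,q,q^3 & \qb,\qb^3 & 123;1 & 121 & & G_2\times A_1\\ \hline
\mathfrak{wk}(4) & >2 & q,q,-1,-\qb & \qb,\qb,-q & 321;4 & 1231 & 4 & A_2\times A_2\\
\mathfrak{br}(2) & \ne1,3 & \zeta,q & \qb & 1;2 & 21 & & A_1\times A_1\\
\mathfrak{br}(3) & 9 & q,q,\qb^3 & \qb,\qb & 3;2 & 012 & 1_{12} & B_3\\ \hline
\mathfrak{brj}(2,3) & 9 & -q,q^3 & \qb^2 & 21;2 & 11 & & A_1\times A_1\\
\g(1,6) & 3 & q,q,-1 & \qb,\qb^2 & 3;2 & 011 & 1_{21} & C_3\\
\g(1,6) & 6 & q,q,-1 & \qb,\qb^2 & 32;1 & 122 & 2 & A_3\\
\g(2,3) & 3 & -1,q,-1 & \qb,q & 3;2 & 011 & & A_2\times A_1\\
 & & & & 12;3 & 111 & 2 & \\
\g(3,3)\,* & 3 & \qb,\qb,q,-1 & q,q,\qb & & & & B_3\\
\g(4,3) & 3 & \qb,-1,q,-1 & q,\qb,q & 4;3 & 0011 & & C_3\times A_1\\
 & & & & 23;4 & 0111 & 1_{12},3 & \\
\g(3,6) & 3 & -1,q,q,-1 & \qb,\qb,q & 4;3 & 0011 & 2_{21} & C_4\\
 & & & & 123;4 & 1111 & 3 & \\
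\g(2,6) & 3 & q,q,-1,q,q & \text{all }\qb & 32;4 & 01210 & 1,5 & A_5\\
\el(5,3) & 3 & \qb,\qb,\qb,q,-1 & q,q,q,\qb & 54325312;4 & 12342 & & B_4\times A_1\\
\g(8,3) & 3 & \qb,\qb,q,q,-1 & q,q,\qb,\qb & 543241253412;3 & 12321 & & F_4\times A_1\\
\g(4,6) & 3 & q,q,q,-1,q,q & \text{all }\qb & 43;5 & 001210 & 2,6 & D_6\\
\g(6,6) & 3 & \qb,\qb,\qb,\qb,q,-1 & q,q,q,q,\qb & 65436423;5 & 012342 & 1 & B_6\\
\g(8,6) & 3 & q,q,q,q,-1,q,q & \text{all }\qb & 54;6 & 0001210 & 3,7 & E_7\\
\mathfrak{brj}(2,5) & 5 & q,-1 & q^2 & 2;1 & 11 & 1_{21} & B_2\\
\el(5,5) & 5 & q^2,q^2,q^2,q,-1 & \qb^2,\qb^2,\qb^2,\qb & 5432;5 & 01232 & 1 & B_5\\ \hline
\ufo(1) & 4 & q,q,q,-1,q & \text{all }\qb & 432;5 & 01231 & 1,5 & A_5\\
\ufo(2) & 4 & q,q,q,q,-1,q & \text{all }\qb & 543;6 & 001231 & 2,6 & E_6\\
\ufo(3)\,* & 3 & -q,-q,q & -\qb,-\qb & & & & A_2\\
\ufo(4)\,* & 3 & -1,-1,-1 & -1,q & 32;1 & 122 & & A_1\times A_1\\
\ufo(5) & 3 & -q,-q,-q,q & \text{all }{-\qb} & 4321;4 & 1235 & 3 & A_4\\
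\ufo(6) & 4 & -q,-1,q,-q & q,-q,q & 234;2 & 0121 & 1_{13} & G_2\times G_2\\
\ufo(7)\,* & 12 & q^4,q^8 & q^9 & & & & 0\\
\ufo(8)\,* & 12 & q^8,q^8 & q & 12;1 & 11 & & A_1\\
\ufo(9) & 24 & q^6,\qb & q & 121;2 & 21 & & A_1\times A_1\\
\ufo(10) & 20 & q,-1 & \qb^3 & 212;1 & 32 & & A_1\times A_1\\
\ufo(11) & 15 & -q,q^5 & -\qb^3 & 212;1 & 32 & & A_1\times A_1\\
\ufo(12) & 7 & -q,-1 & -\qb^3 & 2;1 & 11 & 1_{13} & G_2\\ \hline
\end{array}$
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Let $\I=\{1,\dots,\theta\}$ and let $(\alpha_i)_{i\in\I}$ be the standard basis of $\Z^\theta$. A matrix $\bq=(q_{ij})_{i,j\in\I}$ with entries in $\ku^\times$ extends to a bicharacter $(\alpha,\beta)\mapsto q_{\alpha\beta}$ of $\Z^\theta$. Put $\qt_{\alpha\beta}=q_{\alpha\beta}q_{\beta\alpha}$ and $N_\beta=\ord q_{\beta\beta}$. The Dynkin diagram of $\bq$ records the vertex labels $q_{ii}$ and the edge labels $\qt_{ij}=q_{ij}q_{ji}$. We write $(n)_q=1+q+\dots+q^{n-1}$, and $\varDelta$ denotes any coproduct. We always assume $\dim\toba_{\bq}<\infty$.

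\subsection{Roots and reflections}\label{subsec:roots}
Set $c_{ii}=2$ and
\begin{equation}\label{eq:cij}
c_{ij}=-\min\{n\ge0:(n+1)_{q_{ii}}(1-q_{ii}^n\qt_{ij})=0\},\qquad j\ne i.
\end{equation}
Define the linear form $\alpha_i^\vee$ by $\alpha_i^\vee(\alpha_j)=c_{ij}$, and put $s_i\lambda=\lambda-\alpha_i^\vee(\lambda)\alpha_i$. Let $\rho_i\bq$ be the matrix whose bicharacter is that of $\bq$ transported by $s_i$. Its Nichols algebra is again finite-dimensional.

Let $\Delta^{\bq}_+\subset\N_0^\theta$ be the finite set of positive roots of $\toba_{\bq}$, and $\Delta^{\bq}=\pm\Delta_+^{\bq}$. We use the following standard facts \cite{H1}, \cite[Proposition 2.12]{CH}.
\begin{itemize}
\item The set $\Delta^{\bq}$ depends only on the diagram, and $\Delta^{\bq}\cap\R\alpha_i=\{\pm\alpha_i\}$.
\item The map $s_i$ sends $\Delta^{\bq}_+-\{\alpha_i\}$ onto $\Delta^{\rho_i\bq}_+-\{\alpha_i\}$.
\item Each root $\beta$ is sent to some $\alpha_j$ by a composition of such reflections, and $1<N_\beta<\infty$.
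\end{itemize}

The vertex $i$ is a \emph{Cartan vertex} if $\qt_{ij}=q_{ii}^{c_{ij}}$ for all $j\neq i$, that is, if
\begin{equation}\label{eq:cartan-vertex}
\qt_{\alpha_i\lambda}=q_{ii}^{\alpha_i^\vee(\lambda)}\qquad\text{for all }\lambda\in\Z^\theta.
\end{equation}
By \eqref{eq:cij}, this holds exactly when every $\qt_{ij}$ is a power of $q_{ii}$. A root is a \emph{Cartan root} if a composition of reflections sends it to $\alpha_j$, with $j$ a Cartan vertex of the resulting matrix. Let $\fO^{\bq}$ be the set of Cartan roots. Since reflections transport the bicharacter, a root $\beta$ satisfies
\begin{equation}\label{eq:cartan-root}
\beta\in\fO^{\bq}\iff \qt_{\beta\lambda}\text{ is a power of }q_{\beta\beta}\text{ for all }\lambda\in\Z^\theta .
\end{equation}
Put $\wbeta=N_\beta\beta$ and $\wfO^{\bq}=\{\wbeta:\beta\in\fO^{\bq}\}$. A subscript $+$ denotes the intersection with $\N_0^\theta$. Clearly $s_i(\wfO^{\bq})=\wfO^{\rho_i\bq}$.

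If $i$ is a Cartan vertex, then \eqref{eq:cartan-vertex} gives $q_{s_i\lambda,s_i\lambda}=q_{\lambda\lambda}$ for all $\lambda$. So $\rho_i\bq$ has the same diagram as $\bq$, and
\begin{equation}\label{eq:symmetry}
s_i\text{ preserves }\Delta^{\bq},\ \fO^{\bq}\text{ and the numbers }N_\beta .
\end{equation}

From now on we assume, as in \cite{AAR2,AAR3}, that
\begin{equation}\label{eq:condition}
q_{\alpha\beta}^{N_\beta}=1\qquad\text{for all }\alpha,\beta\in\fO^{\bq}.
\end{equation}
This condition passes from $\bq$ to $\rho_i\bq$.

\subsection{Distinguished pre-Nichols algebras}\label{subsec:facts}
The algebra $\dpn_{\bq}$ is an $\N_0^\theta$-graded braided Hopf algebra, generated by primitive elements $x_i$ of degree $\alpha_i$ and braided by $u\ot v\mapsto q_{\deg u,\deg v}\,v\ot u$. Let $\pi:\dpn_{\bq}\to\toba_{\bq}$ be the projection. Let $\pi_i$ be the projection onto the Hopf subalgebra $\ku[x_i]$ that kills $x_j$ for $j\ne i$. We need four facts.

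\smallskip
\noindent\textbf{(F1)} \cite[Theorem 11]{An2} The Hilbert series of $\dpn_{\bq}$ is
\[
\prod_{\beta\in\fO^{\bq}_+}\frac1{1-t^\beta}\ \prod_{\beta\in\Delta^{\bq}_+-\fO^{\bq}}\frac{1-t^{N_\beta\beta}}{1-t^\beta}.
\]
In particular $\ku[x_i]$ is a polynomial ring if $i$ is a Cartan vertex. Otherwise $\pi$ is injective on $\ku[x_i]$.

\smallskip
\noindent\textbf{(F2)} \cite[Theorem 29]{An2}, \cite[\S3]{AAR2} The subalgebra $Z^+_{\bq}$ is a graded Hopf subalgebra, and
\[
Z^+_{\bq}=\{u\in\dpn_{\bq}:(\id\ot\pi)\varDelta(u)=u\ot1\}.
\]
In particular $\pi$ restricts to the counit on $Z^+_{\bq}$.

\smallskip
\noindent\textbf{(F3)} \cite[Theorem 3.3]{AAR2} The graded dual of $Z^+_{\bq}$ is $U(\n^{\bq})$, where $\n^{\bq}=\bigoplus_{\lambda\in\wfO^{\bq}_+}\n^{\bq}_\lambda$ is a graded Lie algebra with $\dim\n^{\bq}_\lambda=1$ for each $\lambda\in\wfO^{\bq}_+$. (This holds in any rank and does not involve the rank 2 computations of that paper.)

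\smallskip
\noindent\textbf{(F4)} \cite[Proposition 3.26]{An1}, \cite[Theorem 27]{An2} Let $\bp=\rho_i\bq$. The Lusztig isomorphism $T_i$ is an algebra isomorphism from the double of $\dpn_{\bq}$ to that of $\dpn_{\bp}$. It sends degree $\lambda$ to degree $s_i\lambda$, and it descends to the doubles of $\toba_{\bq}$ and $\toba_{\bp}$. If $u\in\dpn_{\bq}$ is left and right coinvariant for $\pi_i$, then $T_iu\in\dpn_{\bp}$ and
\[
\varDelta(T_iu)=\sum_{k\ge0}T_i(u_{(1)})\,x_i^k\ot T_i\big(\mathcal S^{-1}\pi_i(u_{(2)})\,u_{(3)}\big)\triangleleft y^{(k)}.
\]
Here $\mathcal S$ is the antipode, $(y^{(k)})$ is dual to $(x_i^k)$, and $\triangleleft$ is an action of the dual of $\ku[x_i]$ with $1\triangleleft y^{(k)}=\delta_{k,0}$. We use only the case where $u$ is primitive and $\pi_i(u)=0$. Then $u\ot1\ot1$ contributes $T_iu\ot1$ and $1\ot u\ot 1$ contributes $0$, so that
\begin{equation}\label{eq:T-primitive}
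\varDelta(T_iu)-T_iu\ot1\in\ku[x_i]\ot\dpn_{\bp}.
\end{equation}

\section{The structure of $\n^{\bq}$}\label{sec:main}

\subsection{The root system}
The form $\sum_{\beta\in\Delta^{\bq}}f(\beta)f'(\beta)$ is an inner product on $(\R^\theta)^*$. Let $(\ ,\ )_{\bq}$ be the dual inner product on $\R^\theta$. Since $s_i(\Delta^{\bq})=\Delta^{\rho_i\bq}$, the map $s_i$ is an isometry from $(\ ,\ )_{\bq}$ to $(\ ,\ )_{\rho_i\bq}$.

\begin{lemma}\label{lem:root-system}
The set $\wfO^{\bq}$ is a reduced root system in its span, with positive system $\wfO^{\bq}_+$. If $i$ is a Cartan vertex and $\lambda\in\wfO^{\bq}$, then
\begin{equation}\label{eq:integral}
\alpha_i^\vee(\lambda)=\frac{2(\alpha_i,\lambda)_{\bq}}{(\alpha_i,\alpha_i)_{\bq}}\in N_{\alpha_i}\Z .
\end{equation}
If $i$ is not a Cartan vertex, then $s_i$ maps the simple roots of $\wfO^{\bq}_+$ onto those of $\wfO^{\rho_i\bq}_+$.
\end{lemma}

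\begin{proof}
Let $i$ be a Cartan vertex. By \eqref{eq:symmetry}, $s_i$ preserves $(\ ,\ )_{\bq}$ and $\wfO^{\bq}$. So it is the orthogonal reflection along $\alpha_i$, which gives the equality in \eqref{eq:integral}. For $\lambda=N_\gamma\gamma$ with $\gamma\in\fO^{\bq}$, \eqref{eq:cartan-vertex} and \eqref{eq:cartan-root} give
\[
q_{ii}^{\alpha_i^\vee(\lambda)}=\qt_{\alpha_i\gamma}^{\,N_\gamma}=1 .
\]
This proves \eqref{eq:integral}. Thus the axioms of a reduced root system hold at $\walpha_i$. They hold at every $\wbeta$, because a composition of reflections is an isometry that carries $\wfO^{\bq}$ onto some $\wfO^{\bp}$, and it can be chosen to carry $\beta$ to a Cartan vertex.

If $i$ is not a Cartan vertex, then $\alpha_i\notin\fO^{\bq}$. Hence $s_i(\wfO^{\bq}_+)=\wfO_+^{\rho_i\bq}$, and the last claim follows.
\end{proof}

Let $\g^{\bq}$ be the semisimple Lie algebra with root system $\wfO^{\bq}$; it is $0$ if $\wfO^{\bq}$ is empty. Its type does not change when $\bq$ is replaced by $\rho_i\bq$.

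\subsection{A Lefschetz lemma}
Let $q$ be a root of unity of order $N>1$. Let $D$ be the Borel part of the divided power quantum $\mathfrak{sl}_2$. It is the Hopf algebra generated by a group-like $g^{\pm1}$ and elements $\partial^{(0)}=1,\partial^{(1)},\partial^{(2)},\dots$, with
\[
\partial^{(a)}\partial^{(b)}=\binom{a+b}{a}_{\!q}\partial^{(a+b)},\qquad
\partial^{(n)}g=q^ng\,\partial^{(n)},\qquad
\varDelta(\partial^{(n)})=\sum_{a+b=n}g^b\partial^{(a)}\ot\partial^{(b)}.
\]
Our $D$-modules $P=\bigoplus_{m\in\Z}P_m$ are graded by \emph{weight}: $g$ preserves the weight and $\partial^{(n)}$ lowers it by $2n$. A \emph{string of length $a$} is a module with basis $w,\partial^{(1)}w,\dots,\partial^{(a)}w$, where $w$ is an eigenvector of $g$ of weight $a$. It is determined by $a$ and the eigenvalue, which can be any non-zero scalar.

\begin{lemma}\label{lem:lefschetz}
Let $P$ be a tensor product of strings and let $m$ be a positive multiple of $N$. Then $\partial^{(m)}:P_m\to P_{-m}$ is bijective.
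\end{lemma}

\begin{proof}
The two spaces have the same dimension, so it is enough to prove injectivity. A string of length $a\geq 1$ embeds in a tensor product of $a$ strings of length 1, as the submodule generated by the product of the top vectors. So we may assume that all factors of $P$ have length at most 1. We claim that, for every integer $m\ge0$,
\begin{equation}\label{eq:claim}
v\in P_m\ \text{ and }\ \partial^{(n)}v=0\text{ for all }n\ge m\quad\Longrightarrow\quad v=0 .
\end{equation}
This implies the lemma. Indeed, if $N\mid m$ and $n\geq m$, then $\binom nm_q=\binom{\lfloor n/N\rfloor}{m/N}\ne0$ by the $q$-Lucas formula. So $\partial^{(m)}v=0$ forces $\partial^{(n)}v=0$ for all $n\geq m$.

The claim is trivial for $m=0$ and for $P=\ku$. Let $m\geq1$ and $P=S\ot P'$, where $S$ is a string and the claim holds for $P'$. If $S$ has length 0, the operators $\partial^{(n)}$ on $P$ are non-zero multiples of those on $P'$, and we are done. Otherwise $S$ has a basis $w$, $w'=\partial^{(1)}w$. Write $v=w\ot v_0+w'\ot v_1$ with $v_0\in P'_{m-1}$ and $v_1\in P'_{m+1}$. For $n\ge m$,
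\[
0=\partial^{(n)}v=g^nw\ot\partial^{(n)}v_0+g^{n-1}w'\ot\partial^{(n-1)}v_0+g^nw'\ot\partial^{(n)}v_1 .
\]
The coefficient of $w$ gives $\partial^{(n)}v_0=0$ for $n\ge m$. The coefficient of $w'$ then gives $\partial^{(n)}v_1=0$ for $n\ge m+1$, so $v_1=0$ by induction. Taking $n=m$, we now get $\partial^{(m-1)}v_0=0$, so $v_0=0$ by induction.
\end{proof}

\subsection{Primitive elements}
We treat the two kinds of vertices in turn.

\begin{proposition}\label{prop:cartan}
Let $i$ be a Cartan vertex. Let $\lambda\in\N_0^\theta-\Z\alpha_i$ be such that $m=\alpha_i^\vee(\lambda)$ is a positive multiple of $N_{\alpha_i}$. Then $\dpn_{\bq}$ has no non-zero primitive element of degree $\lambda$.
\end{proposition}

\begin{proof}
Put $x=x_i$ and $q=q_{ii}$. For $u\in\dpn_{\bq}$ of degree $\mu$, define
\[
(\pi_i\ot\id)\varDelta(u)=\sum_{n\ge0}x^n\ot\partial^{(n)}u,\qquad gu=q_{\mu\alpha_i}u,
\]
and give $u$ the weight $\alpha_i^\vee(\mu)$. As $\varDelta$ is coassociative and multiplicative, this makes $\dpn_{\bq}$ a $D$-module algebra.

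Let $K=\{u:(\id\ot\pi_i)\varDelta(u)=u\ot1\}$. As for any Hopf algebra with a projection, $K$ is a subalgebra stable under the braided commutator $\ad_c x$, and multiplication $K\ot\ku[x]\to\dpn_{\bq}$ is bijective. The elements $u_{j,n}=(\ad_cx)^nx_j$, for $j\neq i$ and $n\geq 0$, generate a subalgebra $K'\subset K$ with $xK'\subset K'x+K'$. Hence $K'\ku[x]=\dpn_{\bq}$, and $K'=K$.

The Hilbert series of $K$ is the product in (F1) without the factor of $\alpha_i$. By \eqref{eq:symmetry}, $s_i$ permutes the remaining factors. Therefore
\begin{equation}\label{eq:dim}
\dim K_\mu=\dim K_{s_i\mu}\qquad\text{for all }\mu\in\Z^\theta .
\end{equation}

Fix $j\neq i$ and put $a=-c_{ij}$. By \eqref{eq:dim}, $u_{j,a+1}=0$, since $s_i$ sends its degree to $\alpha_j-\alpha_i$. The Leibniz rule gives, by induction on $n$,
\[
\partial^{(1)}u_{j,n}=(n)_q(1-q^{n-1}\qt_{ij})\,u_{j,n-1}.
\]
By \eqref{eq:cij}, the scalar is non-zero for $1\le n\le a$. Also $(\partial^{(1)})^n$ is a multiple of $\partial^{(n)}$. So the span $M_j$ of $u_{j,0},\dots,u_{j,a}$ is a string of length $a$.

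Thus $\bigoplus_{n\in\Z}K_{\lambda+n\alpha_i}$ is a quotient of the $D$-module $\bigoplus M_{j_1}\ot\cdots\ot M_{j_r}$, where the sum runs over the sequences with $\alpha_{j_1}+\dots+\alpha_{j_r}\in\lambda+\Z\alpha_i$. The components of weights $m$ and $-m$ of this quotient are $K_\lambda$ and $K_{s_i\lambda}$. By Lemma \ref{lem:lefschetz}, the map
\[
\partial^{(m)}:K_\lambda\to K_{s_i\lambda}
\]
is surjective. By \eqref{eq:dim}, it is injective. Finally, a primitive element of degree $\lambda$ is killed by $\pi_i$, so it lies in $K_\lambda$ and is killed by $\partial^{(m)}$. Hence it is zero.
\end{proof}

\begin{proposition}\label{prop:non-cartan}
Suppose that $i$ is not a Cartan vertex, and let $\bp=\rho_i\bq$. If $z\in Z^+_{\bq}$ is primitive of degree $\lambda\in\wfO^{\bq}_+$, then $T_iz$ is a primitive element of $Z^+_{\bp}$.
\end{proposition}

\begin{proof}
We have $\pi_i(z)=0$, because $\lambda\notin\Z\alpha_i$. Put $z'=T_iz$ and $y=\varDelta(z')-z'\ot1$. By \eqref{eq:T-primitive}, $y\in\ku[x_i]\ot\dpn_{\bp}$. The vertex $i$ is not a Cartan vertex of $\bp$, so $\pi\ot\id$ is injective on $\ku[x_i]\ot\dpn_{\bp}$ and on $\ku[x_i]\ot\toba_{\bp}$.

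Now $\pi(z)=0$, so $\pi(z')=0$ by (F4), and $(\pi\ot\pi)y=0$. Hence $(\id\ot\pi)y=0$, which means that $z'\in Z^+_{\bp}$. By (F2) again, $(\pi\ot\id)y=1\ot z'$. Hence $y=1\ot z'$.
\end{proof}

\subsection{The isomorphism $\n^{\bq}\simeq\g^{\bq}_+$}

\begin{theorem}\label{th:iso}
The Lie algebras $\n^{\bq}$ and $\g^{\bq}_+$ are isomorphic.
\end{theorem}

\begin{proof}
By (F3), the space of primitive elements of $Z^+_{\bq}$ is the graded dual of $\n^{\bq}/[\n^{\bq},\n^{\bq}]$. Let $z\ne0$ be such an element, homogeneous of degree $\lambda\in\wfO^{\bq}_+$. We show that $\lambda$ is a simple root. We argue for all $\bq$ at once, by induction on
\[
d(\bq,\lambda)=\big|\{\beta\in\Delta^{\bq}_+:(\beta,\lambda)_{\bq}>0\}\big| .
\]
Since $(\lambda,\lambda)_{\bq}>0$ and $\lambda\in\N_0^\theta$, there is a vertex $i$ with $(\alpha_i,\lambda)_{\bq}>0$.

Suppose that $i$ is a Cartan vertex. By \eqref{eq:integral}, $\alpha_i^\vee(\lambda)$ is a positive multiple of $N_{\alpha_i}$. So $\lambda\in\Z\alpha_i$ by Proposition \ref{prop:cartan}. Thus $\lambda=\walpha_i$, which is simple.

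Otherwise put $\bp=\rho_i\bq$. By Proposition \ref{prop:non-cartan}, $T_iz$ is a non-zero primitive element of $Z^+_{\bp}$ of degree $s_i\lambda$. The isometry $s_i$ matches the positive roots other than $\alpha_i$, and $(\alpha_i,s_i\lambda)_{\bp}=-(\alpha_i,\lambda)_{\bq}<0$. So $d(\bp,s_i\lambda)=d(\bq,\lambda)-1$. By induction $s_i\lambda$ is simple, and by Lemma \ref{lem:root-system} so is $\lambda$.

Consequently the positively graded Lie algebra $\n^{\bq}$ is generated by non-zero elements $e_\varpi\in\n^{\bq}_\varpi$, one for each simple root $\varpi$. They satisfy the Serre relations of $\g^{\bq}_+$, because the degree of a Serre relation is not a root. We obtain a surjective map $\g^{\bq}_+\to\n^{\bq}$. It is bijective, as both sides have dimension $|\wfO^{\bq}_+|$.
\end{proof}

\section{The type of $\g^{\bq}$}\label{sec:types}

To complete the proof of Theorem \ref{th:main}, we identify the root system $\wfO^{\bq}$. One diagram from each Weyl equivalence class in \cite{H2,AA} suffices.

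\subsection{The infinite series}
Table \ref{tab:series} reproduces the Cartan roots of the series in \cite[\S4, \S\S5.1--5.3, \S6.1]{AA}, in the usual coordinates. There are $k$ vectors $\epsilon_a$ and $\theta-k$ vectors $\delta_a$, with one more $\delta_a$ in super type $A$. The indices $a,b$ are distinct, and $A_0=D_0=D_1=0$.

In each row the Cartan roots form a classical root system, or a product of two. On each factor, $N_\beta$ is the order of the scalar in brackets. If this order is constant, passing from $\beta$ to $\wbeta$ does not change the type. Otherwise the order on short roots is $c$ times that on long roots, where $c$ is the ratio of the squared lengths, and we get the dual type. This gives the last column.

\subsection{The remaining types}\label{subsec:rest}
Each row of Table \ref{tab:rest} displays a diagram that is a chain, through its labels $q_{11},\dots,q_{\theta\theta}$ and $\qt_{12},\dots,\qt_{\theta-1,\theta}$. We abbreviate $\sum n_j\alpha_j$ to $n_1\dots n_\theta$.

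We keep track of successive reflections by a basis $(\gamma_j)$ of $\Z^\theta$, starting from $(\alpha_j)$. The current diagram has labels $q_{\gamma_j\gamma_j}$ and $\qt_{\gamma_j\gamma_l}$. Reflecting at $i$ replaces each $\gamma_j$ by $\gamma_j-c_{ij}\gamma_i$, where $c_{ij}$ is computed from the current diagram. Most steps are at a vertex $i$ labelled $-1$. Such a step adds $\gamma_i$ to $\gamma_j$ for each neighbour $j$, and changes the labels at neighbours $j,l$ by
\[
q_{jj}\mapsto-q_{jj}\qt_{ij},\qquad \qt_{ij}\mapsto\qt_{ij}^{\,-1},\qquad \qt_{jl}\mapsto\qt_{jl}\qt_{ij}\qt_{il}.
\]

The entry ``$i_1\dots i_k;j$'' asserts the following. We reflect at $i_1,\dots,i_k$ in this order, and each of these is a non-Cartan vertex when its turn comes. At the end $j$ is a Cartan vertex, and $\gamma_j$ is the displayed root $\beta$. By Lemma \ref{lem:root-system}, $\wbeta$ is then a simple root of $\wfO^{\bq}_+$. So is $\walpha_j$ for each Cartan vertex $j$ of the initial diagram, which is the case of the empty word. By \eqref{eq:integral}, the Cartan integers are
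\begin{equation}\label{eq:cartan-integers}
\wbeta^\vee(\wgamma)=\frac{N_\gamma}{N_\beta}\sum_{l\in\I}c_{jl}\,n_l,\qquad\text{for }\gamma=\sum_{l\in\I}n_l\gamma_l\in\fO^{\bq},
\end{equation}
where $(\gamma_l)$ and $(c_{jl})$ are taken at the end of the word for $\beta$.

The column ``links'' lists the initial Cartan vertices $l$ such that $\walpha_l$ is joined to $\wbeta$. A plain $l$ denotes a single edge, and $l_{ab}$ means that $\walpha_l^\vee(\wbeta)=-a$ and $\wbeta^\vee(\walpha_l)=-b$. When a row has two roots $\beta$, they are orthogonal.

In every row not marked $*$, this produces $\theta$ simple roots. Simple roots are linearly independent, so there are no others, and the type follows.

\begin{example}
In type $\g(1,6)$, the initial Cartan vertices are 1 and 2, with $c_{12}=c_{21}=-1$ and $c_{23}=-2$. Reflecting at 3 gives the basis $(100,011,-001)$, with vertices $q,-\qb,-1$ and edges $\qb,q^2$.

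If $N=3$, then $-\qb$ has order 6, and 2 is a Cartan vertex with $c_{21}=-2$. For $\beta=011$, formula \eqref{eq:cartan-integers} gives $\walpha_1^\vee(\wbeta)=-2$, $\wbeta^\vee(\walpha_1)=-1$ and $\walpha_2^\vee(\wbeta)=0$. The type is $C_3$.

If $N=6$, then $-\qb$ has order 3 and 2 is not a Cartan vertex. Reflecting there gives the basis $(122,-011,021)$ with the same diagram. Now $\beta=122$ has $N_\beta=6$, and $\walpha_1^\vee(\wbeta)=0$, $\walpha_2^\vee(\wbeta)=-1$. Since $\alpha_2=\gamma_2+\gamma_3$, also $\wbeta^\vee(\walpha_2)=-1$. The type is $A_3$.
\end{example}

In the five rows marked $*$ we must exclude further Cartan roots. Reflecting at $i$ changes the sign, relative to the current basis, of the roots $\pm\gamma_i$ only. So if a positive root is negative for the final basis of a word, it was one of the roots $\gamma_i$ reflected along the way. We apply this to the following words.
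\[
\begin{array}{l|l|l|l}
\text{type} & \text{word} & \text{final basis} & \text{Cartan roots reflected}\\ \hline
\g(3,3) & 43214231 & (-1231,\,0100,\,0010,\,1000) & \text{none}\\
\ufo(3) & 3213121 & (-111,\,100,\,010) & \text{none}\\
\ufo(4) & 32313231321 & (-100,\,-010,\,-001) & 122\text{ (step 5)},\ 100\text{ (step 11)}\\
\ufo(7) & 12121 & (-01,\,-10) & \text{none}\\
\ufo(8) & 12121 & (-01,\,-10) & 11\text{ (step 3)}
\end{array}
\]
In the first two rows, every positive root involving $\alpha_\theta$ has become negative, so it is not a Cartan root. The simple roots of $\wfO^{\bq}_+$ are thus $\walpha_1,\dots,\walpha_{\theta-1}$, and the types are $B_3$ and $A_2$. In the last three rows every positive root has become negative, so the last column is all of $\fO^{\bq}_+$. The types are $A_1\times A_1$, $0$ and $A_1$. Together with Theorem \ref{th:iso}, this proves Theorem \ref{th:main}. \qed

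\begin{remark}\label{rem:corrections}
The three entries that differ from \cite{AAR3} can be seen directly.
\begin{enumerate}
\item For $\ufo(3)$, the type listed there is $A_1\times A_1$. But the diagram in Table \ref{tab:rest} has two adjacent Cartan vertices, and \cite[\S2]{AAR3} itself exhibits three positive Cartan roots. So $\dim\n^{\bq}=3$.
\item For $\ufo(4)$, the type listed there is $A_1$. But both $100$ and $122$ are Cartan roots, with $N_\beta=2$ and $N_\beta=6$. So $\dim\n^{\bq}=2$.
\item For $B(k,\theta-k)$, the type listed there is $C_k\times C_{\theta-k}$ for all even $N$. But if $N\equiv2\pmod4$, then $-q^{-1}$ and $q^{-2}$ both have order $N/2$. So the first factor is $B_k$, which differs from $C_k$ when $k\geq3$.
\end{enumerate}
\end{remark}

\end{document}
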